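\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\title{\large\bf
REALITY CONDITIONS FOR ASHTEKAR VARIABLES
WITH AN ARBITRARY SCALAR CONSTRAINT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase space of Ashtekar variables carries infinitely many complex
theories of gravity, labelled by a free function in the scalar constraint.
For each of them we count the gravitational degrees of freedom that survive
when the light cones are real and Lorentzian, without assuming any form for
the reality conditions. The answer is two per point for general relativity,
up to a canonical transformation, and zero for every other theory. In the
first case the generic real solution must obey the known second class
reality constraints. The count had previously been carried out only within
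a four-parameter family of polynomial constraints. We find that reality
itself forces this polynomial form.
\end{abstract}

Ashtekar variables \cite{AA} describe the gravitational field by a complex
$so(3)$ connection $A_{ai}$ and a densitized triad $\tilde e^{ai}$. The
constraints become polynomial, but their solutions are complex geometries,
and Lorentzian gravity has to be selected by reality conditions.
Morales-T\'ecotl, Urrutia and Vergara \cite{MUV} showed that a real triad
and a torsion-free real part of the connection can be imposed as second
class constraints, after which Dirac's rule gives two real degrees of
freedom per point. Their analysis was extended to a scalar field in
Ref.~\cite{MMUV}, and a Lorentz covariant treatment was given in
Ref.~\cite{Alex}. In these works both the scalar constraint and the reality
conditions are chosen beforehand.

The first choice is far from unique. The same phase space supports a family
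of first class systems, depending on a free function of two variables, each
with two complex degrees of freedom \cite{Cap,Beng,Kras}. Whether any of
them besides general relativity has a real Lorentzian sector with local
degrees of freedom has been asked since their discovery. Some have real
black hole and cosmological solutions \cite{HKS}. Linear perturbations of
maximally symmetric backgrounds can also be made real \cite{TGK}, and a
perturbative prescription for finding reality conditions has recently been
proposed \cite{AH}.

Here we extend the count of Ref.~\cite{MUV} to the whole family, and to all
reality conditions that make the light cones real and Lorentzian. Two
degrees of freedom survive if the scalar constraint is Ashtekar's, up to a
cosmological term and a canonical shift of the triad. The second class
constraints of Ref.~\cite{MUV} then follow, and need not be postulated. For
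every other scalar constraint no gravitational degree of freedom survives.
The result concerns the full nonlinear equations and does not require the
theory to be close to general relativity.

The closest earlier work is that of Krasnov and Mitsou \cite{KM}. They
argued that the reality of the metric is essentially the only candidate
condition. To make its evolution tractable they restricted attention to the
four-parameter family of constraints that are cubic in the triad and the
magnetic field. There they found that the reality of the three-metric and
of its velocity is not preserved, except in general relativity and in
self-dual gravity, and they concluded that the further conditions leave no
room for degrees of freedom. For the remaining theories they judged a
Lorentzian sector unlikely. We prove that there is none with local degrees
of freedom. Our method avoids the chain of secondary conditions and works
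with the leading Taylor terms of the field equations. A first obstruction
eliminates every theory outside the cubic family. A second one gives an
independent and quantitative proof inside that family.

We begin by fixing the class of theories. The indices $a,b,\dots$ are
spatial and $i,j,\dots$ are internal. For an invertible triad, define the
matrix $M$ by
$B^{ai}:=\frac12\epsilon^{abc}F_{bc}{}^i=M^{ij}\tilde e^a{}_j$, where $F$
is the curvature of $A$. The constraints are
\begin{equation}
{\cal G}_i={\cal D}_a\tilde e^a{}_i,\qquad
{\cal V}_a=\tilde e^b{}_jF_{ab}{}^j,\qquad
{\cal S}=\Phi(M)\det\tilde e .
\label{const}
\end{equation}
The vector constraint says that $M$ is symmetric. The function $\Phi$ is
any holomorphic $SO(3,\mathbb C)$ invariant function on an invariant open
set of symmetric matrices, Ashtekar's choice being $\Phi=2\tr M$. The
constraints (\ref{const}) are first class, and the equations of motion have
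the covariant form \cite{Kras,KM}
\begin{equation}
F_i=M_{ij}\Sigma^j,\qquad {\cal D}\Sigma^i=0,\qquad
\Sigma^i\wedge\Sigma^j=\mu H^{ij},\qquad \Phi(M)=0 .
\label{eom}
\end{equation}
Here the $\Sigma^i$ are two-forms whose spatial parts are dual to the
triad, $\mu$ is a nonvanishing four-form, and
$H^{ij}=\partial\Phi/\partial M_{ij}$.

When $H$ is invertible, the $\Sigma^i$ span the self-dual two-forms of a
unique complex conformal metric \cite{Urb}. This is the metric whose
spatial part appears in the bracket of two scalar constraints
\cite{Beng,KM}, and it defines the light cones of the theory. We therefore
let $M$ range over a connected component $Z$ of the set
$\{\Phi=0,\ \det H\neq0\}$, which is a complex manifold of dimension five.
Different components are regarded as different theories. A smooth local
solution of (\ref{eom}) will be called {\em real} if its conformal class
contains a real Lorentzian metric $g$, which we normalize by $\det g=-1$.
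Nothing else is required to be real.

Dirac's rule cannot be applied until the complete set of constraints is
known. We use instead Einstein's count of free Taylor coefficients
\cite{Ein}, whose relation to the canonical count is discussed in
Ref.~\cite{ST}. Take a smooth family of real solutions depending on
finitely many real parameters $\lambda$, and consider the map that sends
$\lambda$ to the Taylor polynomial of $g$ of order $n$ at a point $x$. Let
$r_n$ be the largest rank of its differential, over all families and all
$(x,\lambda)$, with $r_n=0$ if there are no real solutions. The changes of
coordinates fixing $x$ act on these polynomials through
\begin{equation}
d_n=\sum_{\ell=0}^n4\binom{\ell+4}{3}
\end{equation}
coefficients. A degree of freedom per point is a pair of free functions of
three variables, and so contributes $n^3/3+O(n^2)$ further coefficients.
Any set of reality constraints that makes the light cones real and
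Lorentzian selects a subset of the real solutions. Hence $r_n$ bounds what
is left by all such sets at once, whatever their form and however many
secondary constraints they generate. Our result is the following
alternative.

\medskip
{\em i) Suppose that, for some complex constants $\theta$ and $\Lambda$,
the equation
\begin{equation}
\epsilon_{ijk}\,\tilde e_\theta^{ai}\tilde e_\theta^{bj}F_{ab}{}^k
=2\Lambda\det\tilde e_\theta,\qquad
\tilde e_\theta:=\tilde e+\theta B,
\label{GR}
\end{equation}
holds for all $M\in Z$. Then $r_n=d_n+\frac23n^3+O(n^2)$, so there are two
degrees of freedom per point. Near a point where $1+\theta M$ is invertible
and the Weyl tensor is neither zero nor of type N, every real solution
obeys, on a spacelike slice and after an $SO(3,\mathbb C)$ rotation, the
second class constraints
\begin{equation}
{\rm Im}\,E^{ai}=0,\qquad {\rm Re}\,A_{ai}=\Gamma_{ai}(E),\qquad
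E:=\tilde e_\theta/\kappa .
\label{rc}
\end{equation}
Here $\Gamma(E)$ is the torsion-free connection of $E$, and $\kappa\neq0$
is a constant with $\kappa\Lambda$ real.

ii) For every other theory and all $n\geq1$,
\begin{equation}
r_n\leq d_n+Cn^2,
\label{bound}
\end{equation}
where $C$ is a numerical constant independent of $\Phi$. There are thus no
degrees of freedom per point.}
\medskip

Two facts about polynomials on Minkowski space will be used repeatedly. We
employ two-component spinors \cite{PR}, and $\propto$ stands for equality
up to a nonzero factor. The first fact concerns a real trace-free metric
perturbation $h$, homogeneous of degree $\ell$, whose linearized self-dual
Weyl spinor
\begin{equation}
W_{ABCD}(h)\propto
\partial_{(A}^{A'}\partial_B^{B'}h_{CD)A'B'}
\label{weyl}
\end{equation}
vanishes. {\em Such perturbations form a space of dimension at most
$4\binom{\ell+4}{3}$.} Indeed, the anti-self-dual Weyl spinor is the
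complex conjugate of (\ref{weyl}), so it vanishes too. By the Bianchi
identity the linearized Schouten tensor is then curl-free. It is therefore
a Hessian, and can be removed by adding a pure trace to $h$. The result has
no linearized curvature, so $h$ is the trace-free part of
$\partial_{(\mu}\xi_{\nu)}$, with $\xi$ real and homogeneous of degree
$\ell+1$.

The second fact concerns $m$ complex homogeneous polynomials of degree
$\ell$, each annihilated by $\Box$. Suppose that they obey linear equations
with constant coefficients, each equation being homogeneous of order at
most two. Call the system {\em rigid} if, on replacing $\partial_\mu$ by
some complex null covector $k_\mu$, it has only the zero solution. {\em The
solutions of a rigid system form a space of complex dimension at most
$4m^2(\ell+1)$.} To see this, take an $m\times m$ minor $Q(k)$ of the
symbol that does not vanish at that covector. It is homogeneous of some
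degree $q\leq2m$ and is not divisible by $k^2$. By Cramer's rule
$Q(\partial)$ annihilates each of the $m$ polynomials. The polynomials of
degree $\ell$ annihilated by $\Box$ and $Q(\partial)$ form the dual of the
degree $\ell$ part of $\mathbb C[k]/(k^2,Q)$. Now $\mathbb C[k]/(k^2)$ has
no zero divisors, and its degree $\ell$ part has dimension $(\ell+1)^2$.
Each polynomial thus lies in a space of dimension
$(\ell+1)^2-\max(\ell+1-q,0)^2\leq2q(\ell+1)$, as required.

We now estimate $r_n$. Fix $n$ and a family attaining this rank. Since rank
is lower semicontinuous, it equals $r_n$ on an open set $U$ of pairs
$(x,\lambda)$. We are free to shrink $U$ and to choose a base point
anywhere in it. Put the base point at $x=0$, with $g=\eta$ there. Let $V$
be the real vector space of parameter directions at the base point, and let
$\delta$ denote the derivative along one of them. We shall filter $V$ by
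decreasing subspaces $V_\ell$ on which $\delta g=O(x^\ell)$, and seek the
estimate
\begin{equation}
\dim V_\ell/V_{\ell+1}\leq4\binom{\ell+4}{3}+C'(\ell+1),
\label{layer}
\end{equation}
with $C'$ a numerical constant. Directions in $V_{n+1}$ do not change the
Taylor polynomial of order $n$, so summing (\ref{layer}) over $\ell\leq n$
gives (\ref{bound}).

Put every member of the family in the radial gauge $x^\mu A_\mu=0$, where
$A_\mu(x)=\int_0^1t\,x^\nu F_{\nu\mu}(tx)\,dt$. Let $V_\ell$ consist of the
directions along which $\delta\Sigma$ and $\delta M$ are $O(x^\ell)$. Then
$\delta g=O(x^\ell)$, since $g$ is an algebraic function of $\Sigma$, and
$\delta A=O(x^{\ell+1})$. Denote by $\sigma$, $\psi$ and $h$ the terms of
degree $\ell$ in $\delta\Sigma$, $\delta M$ and $\delta g$. The quotient
$V_\ell/V_{\ell+1}$ embeds in the space of pairs $(\sigma,\psi)$. Vary
(\ref{eom}) and the Bianchi identity ${\cal D}M_{ij}\wedge\Sigma^j=0$, and
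keep the terms of lowest degree. This gives
\begin{gather}
d\sigma^i=0,\qquad d\psi_{ij}\wedge\Sigma^j=0,\qquad H^{ij}\psi_{ij}=0,
\nonumber\\
2\sigma^{(i}\wedge\Sigma^{j)}=\mu\,(\Phi''\psi)^{ij}+\delta\mu\,H^{ij},
\label{lead}
\end{gather}
where $\Phi''$ is the Hessian of $\Phi$ and all unvaried quantities are
evaluated at the base point.

These equations contain neither $\delta_{ij}$ nor $\epsilon_{ijk}$, so they
are covariant under constant $GL(3,\mathbb C)$ changes of the internal
basis. Choose the basis in which the $\Sigma^i$ are the standard self-dual
forms $\Sigma^{AB}$ of $\eta$. The vectors $v$ with $H^{ij}v_iv_j=0$ are
then the squares $v_{AB}=\pi_A\pi_B$. The condition $H^{ij}\psi_{ij}=0$
makes $\psi_{ABCD}$ totally symmetric, and the second equation becomes
\begin{equation}
\partial^{AA'}\psi_{ABCD}=0,\qquad\mbox{whence}\quad\Box\psi_{ABCD}=0 .
\label{spin2}
\end{equation}
The anti-self-dual part of $\sigma$ is the displacement of the space of
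self-dual forms, that is, the variation of the conformal metric. Thus
$\sigma_{AB}=s_{ABCD}\Sigma^{CD}+c\,h_{ABC'D'}\bar\Sigma^{C'D'}$, with
$c\neq0$ and $s_{ABCD}=s_{(AB)(CD)}$. The first and last equations in
(\ref{lead}) give
\begin{equation}
\partial^C_{D'}s_{ABCD}\propto\partial^{C'}_Dh_{ABC'D'},\qquad
s_{(ABCD)}=(T\psi)_{ABCD},
\label{seq}
\end{equation}
where $T$ is a constant linear map such that
$(T\psi)_{ABCD}\pi^A\pi^B\pi^C\pi^D\propto\Phi''(vv^T,\psi)$.

Apply $\partial_E^{D'}$ to the first equation in (\ref{seq}) and symmetrize
over the unprimed indices. Since
$\partial_E^{D'}\partial^C_{D'}\propto\delta_E^C\,\Box$, we obtain
\begin{equation}
W_{ABCD}(h)\propto\Box s_{(ABCD)}=(T\,\Box\psi)_{ABCD}=0 .
\label{key}
\end{equation}
At leading order, then, a variation can change only the anti-self-dual half
of the conformal curvature. But $h$ is real. By the first fact it is a
change of coordinates, and it accounts for at most the first term in
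(\ref{layer}).

It remains to count the pairs with $h=0$. For these
$\partial^C_{D'}s_{ABCD}=0$, so that $\Box s=0$. At a null covector
$k_{AA'}=\pi_A\tilde\pi_{A'}$ the differential equations give
$\psi_{ABCD}=z\,\pi_A\pi_B\pi_C\pi_D$ and $s_{ABCD}=u_{AB}\pi_C\pi_D$.
Contracting the second equation in (\ref{seq}) with four $\pi$'s yields
\begin{equation}
z\,\Phi''(vv^T,vv^T)=0 .
\end{equation}
If $z=0$, the same equation gives $u_{(AB}\pi_C\pi_{D)}=0$ and hence $u=0$.
The system for $(\psi,s)$ is therefore rigid, and (\ref{layer}) holds,
unless the value of $M$ at the base point satisfies
\begin{equation}
\Phi''(vv^T,vv^T)=0\qquad\mbox{whenever}\qquad H^{ij}v_iv_j=0 .
\label{exc}
\end{equation}

The real solutions might all lie on a special locus where (\ref{exc})
holds. The following observation disposes of this possibility: {\em if $M$
maps $U$ into a proper invariant analytic subset of $Z$, then
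(\ref{bound}) holds.} Stratify the subset by its successive singular loci.
After shrinking $U$, the matrix $M$ takes values in a single stratum, which
is an invariant complex manifold of dimension at most four. The leading
term $\psi$ is tangent to it, and so obeys an additional equation
$t^{ABCD}\psi_{ABCD}=0$ with $t$ symmetric and nonzero. For generic $\pi$
this forces $z=0$, and the system is again rigid.

Let $Z_0\subset Z$ be the set where (\ref{exc}) holds. It is invariant, and
it is analytic because (\ref{exc}) says that a quartic form in $v$ is
divisible by the nondegenerate quadratic form $H$. Suppose $Z_0\neq Z$.
Either the base point can be chosen with $M\notin Z_0$, or $M$ maps $U$
into $Z_0$. In both cases (\ref{bound}) follows. Degrees of freedom can
thus survive only if (\ref{exc}) holds throughout $Z$.

Next we determine the theories with this property. If $M$ is read as the
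Hessian of a function, (\ref{exc}) is the condition of complete
exceptionality, which by work of Boillat characterizes Monge--Amp\`ere
equations; see Ref.~\cite{GMM}. For invariant $\Phi$ there is a short
direct argument.

First, $Z$ contains a matrix with distinct eigenvalues. The symmetric
matrices that are not cyclic have the form $m1+ww^T$, and make up a set of
dimension four. If $Z$ lay in the hypersurface of matrices with a repeated
eigenvalue, it would therefore coincide with that hypersurface near some
cyclic $M$. Invariance of $\Phi$ implies $[H,M]=0$, so $H^{-1}$ is a
polynomial in $M$. Then $M+tH^{-1}$ would have a repeated eigenvalue and
would lie in $Z$ for small $t$. This is impossible, because the derivative
of $\Phi$ along that line is $\tr(HH^{-1})=3$.

Rotate such a matrix to the form ${\rm diag}(m_1,m_2,m_3)$. Near it
$\Phi=\varphi(e_1,e_2,e_3)$, where the $e_r$ are the elementary symmetric
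functions of the eigenvalues. Each $e_r(M+t\,vv^T)$ is affine in $t$, with
slope $w_r=\sum_iv_i^2\,\partial e_r/\partial m_i$. As the eigenvalues are
distinct, $w$ ranges over all of $\mathbb C^3$. Condition (\ref{exc}) then
says that $\varphi''(w,w)=0$ for every $w$ tangent to the surface
$\varphi=0$. This surface has no second fundamental form, so it is a piece
of a plane. Since $Z$ is connected,
\begin{equation}
c_0+c_1e_1(M)+c_2e_2(M)+c_3e_3(M)=0\qquad\mbox{on }Z,
\label{cubic}
\end{equation}
with constants $c_r$ not all zero. Multiplied by $\det\tilde e$, this is a
cubic polynomial in $\tilde e$ and $B$. We have arrived at exactly the
family that was assumed in Ref.~\cite{KM}.

As in that reference, the family divides according to a discriminant.
Associate with (\ref{cubic}) the binary cubic
$c_0y_1^3+3c_1y_1^2y_2+3c_2y_1y_2^2+c_3y_2^3$, so that
$(\alpha y_1+\beta y_2)^3$ corresponds to $\det L$, with
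$L=\alpha+\beta M$. No such determinant with $(\alpha,\beta)\neq0$ vanishes
identically on $Z$. This is clear for $\beta=0$. For $\beta\neq0$ its
gradient $\beta\adj L$ would be a multiple of $H$ of rank at most one,
hence zero, and no matrix in $Z$ would be cyclic. In particular the binary
cubic has no triple root. Moreover, by the observation on proper subsets,
we may assume that any given $L$ is invertible on $U$.

A binary cubic with a double root is a square times an independent linear
form, and one with distinct roots is a difference of two cubes. Hence there
are $L=\alpha+\beta M$ and $L'=\alpha'+\beta'M$, with
$\Delta=\alpha\beta'-\beta\alpha'\neq0$, such that $X=L'L^{-1}$ satisfies
\begin{equation}
\tr X=0\quad\mbox{(double root)}\qquad\mbox{or}\qquad
\det X=1\quad\mbox{(distinct roots)}.
\end{equation}
Differentiation gives $H\propto L^{-2}$ and $H\propto(LL')^{-1}$,
respectively. Introduce the two-forms $P=\alpha\Sigma+\beta F=L\Sigma$ and
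$P'=\alpha'\Sigma+\beta'F=XP$. They obey
\begin{equation}
{\cal D}P={\cal D}P'=0,\qquad F=(\alpha P'-\alpha'P)/\Delta ,
\label{PP}
\end{equation}
with $P^i\wedge P^j\propto\delta^{ij}$ in the first case and
$P^i\wedge P^j\propto(X^{-1})^{ij}$ in the second.

Consider first the case of distinct roots. As in Ref.~\cite{Fre}, we factor
the two-forms into a unimodular matrix and the self-dual forms of a metric.
Let $\Sigma(g)$ be the standard self-dual forms of a real tetrad, chosen as
a fixed smooth function of $g$. Locally we can write
\begin{equation}
P=b\,\hat\Sigma,\qquad \hat\Sigma=e^f\Sigma(g),\qquad\det b=1,
\end{equation}
with $f$ complex. The matrices $bb^T$ and $X^{-1}$ are proportional and
unimodular, and a choice of cube root of unity in $b$ makes them equal.
Then $P'=(b^T)^{-1}\hat\Sigma$. Regard $A$ as the antisymmetric matrix
$[A]$, where $[w]_{ik}=\epsilon_{ijk}w^j$, and put
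\[
{\cal A}=b^{-1}db+b^{-1}[A]\,b=\omega+\phi,\qquad Y=b^Tb,
\]
with $\omega$ antisymmetric and $\phi$ symmetric and traceless. The
equations ${\cal D}P={\cal D}P'=0$ say that $\hat\Sigma$ is covariantly
closed for both ${\cal A}$ and $-{\cal A}^T$. Together with the definition
of $Y$, this gives
\begin{equation}
d\hat\Sigma+\omega\wedge\hat\Sigma=0,\qquad
\phi\wedge\hat\Sigma=0,\qquad
dY={\cal A}^TY+Y{\cal A}.
\label{first}
\end{equation}
The first equation identifies $\omega$ as the self-dual part of the
Levi-Civita connection of $\hat g=e^fg$ \cite{Pleb}. The second says that
the components $\phi_{ABCDEA'}$ of $\phi$ are symmetric in all five
unprimed indices. By (\ref{PP}), the curvature of ${\cal A}$ is
\[
{\cal F}=b^{-1}[F]\,b
=\Delta^{-1}\,Y^{-1}\big[(\alpha Y^{-1}-\alpha')\hat\Sigma\big],
\]
which is algebraic in $Y$, $f$ and $g$. Its antisymmetric and symmetric
parts ${\cal F}_-$ and ${\cal F}_+$ satisfy
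\begin{equation}
R(\omega)=-\phi\wedge\phi+{\cal F}_-,\qquad
d\phi+\omega\wedge\phi+\phi\wedge\omega={\cal F}_+ .
\label{second}
\end{equation}
Recall that the self-dual part of the curvature $R(\omega)$ consists of the
self-dual Weyl spinor and the scalar curvature of $\hat g$, while its
anti-self-dual part is the trace-free Ricci tensor.

This system calls for a different filtration. For $\ell\geq3$ let $V_\ell$
be defined by
\[
\delta g,\ \delta f=O(x^\ell),\qquad
\delta Y=O(x^{\ell-1}),\qquad\delta\phi=O(x^{\ell-2}).
\]
The dimension of $V/V_3$ is bounded by a numerical constant, so it suffices
to prove (\ref{layer}) for $\ell\geq3$. From now on $h$, $\delta f$,
$\delta Y$ and $\delta\phi$ denote the terms of the displayed degrees. The
variations of $\omega$ and ${\cal F}$ are $O(x^{\ell-1})$, so the second
equation in (\ref{second}) gives $d\,\delta\phi=0$. Hence
$\delta\phi=d\psi$, where $\psi$ is now a symmetric traceless matrix
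homogeneous of degree $\ell-1$. By (\ref{first}) it obeys (\ref{spin2}),
and it determines $\delta Y=\psi Y+Y\psi$. The first equation in
(\ref{second}) gives
\begin{equation}
R^{\rm lin}(h+\delta f\,\eta)=-\phi\wedge d\psi-d\psi\wedge\phi ,
\label{Rlin}
\end{equation}
where the left side is the curvature linearized about flat space, and
$\phi$ is evaluated at the base point.

If $\psi=0$, then $W(h)=0$ and the first fact applies to $h$. If also
$h=0$, the linearized Ricci tensor of $\delta f\,\eta$ vanishes, so that
$\partial_\mu\partial_\nu\delta f=0$ and $\delta f=0$. To prove
(\ref{layer}) it is thus enough to show that $\psi$ obeys a rigid system.

In spinor form the right side of (\ref{Rlin}) is proportional to
$\phi^{(A}{}_{CDE}\wedge d\psi^{B)CDE}$. Both $\phi$ and $d\psi$ are
totally symmetric in their unprimed indices, so its anti-self-dual part is
proportional to
\begin{equation}
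\rho_{AB}{}^{A'B'}=
\phi_{CDEF(A}{}^{(A'}\,\partial_{B)}{}^{B')}\psi^{CDEF}.
\end{equation}
We absorb the constant factor in $\phi$, so that $\rho$ is the linearized
trace-free Ricci tensor of $h+\delta f\,\eta$. The contribution of $h$ is
real. Therefore $\rho-\bar\rho$ is proportional to the trace-free Hessian
of ${\rm Im}\,\delta f$. Since
$\partial^{A'}_C\partial_{AA'}\propto\epsilon_{CA}\Box$, it follows that
\begin{equation}
\partial^{A'}_{(C}\,(\rho-\bar\rho)_{AB)A'B'}=0 .
\label{cotton}
\end{equation}

Regard (\ref{cotton}), (\ref{spin2}) and the conjugate of (\ref{spin2}) as
a system for $\psi$ and $\bar\psi$, treated as independent. At
$k_{AA'}=\pi_A\tilde\pi_{A'}$ the last two give
$\psi=z\,\pi\pi\pi\pi$ and
$\bar\psi=\tilde z\,\tilde\pi\tilde\pi\tilde\pi\tilde\pi$. The symbol of
$\rho-\bar\rho$ is then $J_{AA'}\pi_B\tilde\pi_{B'}$, symmetrized in both
pairs of indices, where
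\[
J_{AA'}=z\,\phi_{ACDEFA'}\pi^C\pi^D\pi^E\pi^F
-\tilde z\,\bar\phi_{A'C'D'E'F'A}
\tilde\pi^{C'}\tilde\pi^{D'}\tilde\pi^{E'}\tilde\pi^{F'} .
\]
Equation (\ref{cotton}) reduces to $J_{AA'}\tilde\pi^{A'}=0$, that is, to
\begin{equation}
\frac z5\,\frac{\partial p}{\partial\pi^A}=\tilde z\,\tau_A ,
\end{equation}
with
\[
p=\phi_{ABCDEA'}\pi^A\cdots\pi^E\tilde\pi^{A'},\qquad
\tau_A=\bar\phi_{A'B'C'D'E'A}\tilde\pi^{A'}\cdots\tilde\pi^{E'} .
\]
The system is rigid unless $\partial p/\partial\pi^A$ and $\tau_A$ are
linearly dependent for all $\pi$ and $\tilde\pi$. Suppose that they are,
and that $\phi\neq0$. Note that $\tau_A$ does not depend on $\pi$. For the
dense set of $\tilde\pi$ with $\tau_A\neq0$, the quintic
$p(\,\cdot\,,\tilde\pi)$ is then a multiple of $(\tau_A\pi^A)^5$. By
continuity it is a fifth power for every $\tilde\pi$. These quintics form a
linear space, and a sum of two independent fifth powers has five distinct
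roots, so they are all proportional. Rigidity can therefore fail only if
\begin{equation}
\phi_{ABCDEA'}=o_Ao_Bo_Co_Do_E\,\iota_{A'}
\label{null}
\end{equation}
for some spinors $o_A\neq0$ and $\iota_{A'}$.

If (\ref{null}) fails somewhere in $U$, we put the base point there.
Otherwise we shrink $U$ so that $\phi$ either vanishes identically or stays
in the manifold of nonzero spinors of the form (\ref{null}). In both cases
the leading variation of $\phi$ vanishes on contraction with five $o$'s:
\[
o^Ao^Bo^Co^Do^E\,\partial_{AA'}\psi_{BCDE}=0 .
\]
Together with (\ref{spin2}) this is a rigid system, as one sees by taking
$o^A\pi_A\neq0$. This proves (\ref{bound}) for all the theories with
distinct roots.

We are left with the case of a double root. Here
$P^i\wedge P^j\propto\delta^{ij}$, and (\ref{PP}) becomes
\begin{equation}
{\cal D}P=0,\qquad F=\Delta^{-1}(\alpha X-\alpha')P,\qquad\tr X=0 .
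\end{equation}
These are Pleba\'nski's equations \cite{Pleb}. They say that $P$ is the
self-dual triple of a complex Einstein metric $\hat g=e^fg$, that $A$ is
its self-dual connection, and that its self-dual Weyl curvature is
proportional to $\alpha X$. If $\alpha=0$ the theory is self-dual gravity
\cite{SDG}, and this half of the Weyl tensor vanishes. Since $g$ is real,
it is conformally flat. Filtering $V$ by the order of vanishing of
$\delta g$ and using the first fact, we get $r_n\leq d_n$. If
$\alpha\neq0$, put $\theta=\beta/\alpha$. The equation $\tr X=0$ then says
that $\tr[M(1+\theta M)^{-1}]$ is a constant $\Lambda$. As
$\tilde e_\theta=(1+\theta M)\tilde e$, this is (\ref{GR}). The proof of
ii) is complete.

To prove i), note that (\ref{GR}) is the double root case with
$L=1+\theta M$ and $L'=M-\Lambda L/3$. For a real solution both $e^fg$ and
its complex conjugate $e^{\bar f}g$ are Einstein metrics, and we can argue
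as in Brinkmann's theorem on conformally related Einstein spaces
\cite{Brink}. Let $\nabla$ and $\Psi_{ABCD}$ be the connection and the Weyl
spinor of $g$. The Bianchi identities of the two metrics read \cite{PR}
\[
\nabla^{AA'}(e^{f/2}\Psi_{ABCD})=0,\qquad
\nabla^{AA'}(e^{\bar f/2}\Psi_{ABCD})=0,
\]
so that $\Psi_{ABCD}\nabla^{AA'}{\rm Im}f=0$. A nonzero spinor can
annihilate $\Psi_{ABCD}$ only if $\Psi$ is zero or of type N. Away from
such points ${\rm Im}f$ is locally constant. Up to a rotation, $P$ is then
a constant $\kappa$ times the self-dual triple of a real Einstein metric,
and $\kappa\Lambda$ is real because it is a real multiple of the scalar
curvature. Choosing a tetrad adapted to a spacelike slice gives (\ref{rc}).

At the excluded points $\det L=0$ or $L'^2=0$. These are proper invariant
analytic subsets of $Z$, so families confined to them obey (\ref{bound}).
For the other families we may use the classical count for real Einstein
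metrics \cite{Ein,Pen}. At order $\ell\geq2$ their free coefficients,
modulo coordinates, are the $2(\ell+3)(\ell-1)$ real components of the
symmetrized derivative of $\Psi$ of order $\ell-2$, and these add up to
$\frac23n^3+O(n^2)$. The value of $\Psi$ at a point is arbitrary, so we can
arrange that $M\in Z$. Passing to the conformal class loses only $O(n^2)$
coefficients, because the Bianchi identity above expresses $df$ through $g$
and its first three derivatives. Hence $r_n=d_n+\frac23n^3+O(n^2)$.

The same number follows from Dirac's rule, as in Ref.~\cite{MUV}. The shift
by $\theta B$ leaves ${\cal G}_i$ and ${\cal V}_a$ unchanged, and alters the
kinetic term $-i\tilde e^{ai}\dot A_{ai}$ by the time derivative of a
Chern--Simons term. Write $A=\Gamma(E)-iK$ with $E$ and $K$ complex. Up to
total derivatives the kinetic term is $-\kappa E^{ai}\dot K_{ai}$. In the
real part of the action divided by $\kappa$, the variables ${\rm Im}\,E$
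and ${\rm Im}\,K$ are canonically conjugate. Their vanishing, which is
(\ref{rc}), thus gives $18$ second class constraints. On this surface the
remaining constraints reduce to the seven first class constraints of real
triad gravity \cite{MUV}, now with a real cosmological term. The count is
$\frac12(36-18-2\times7)=2$, which completes the proof of i).

In summary, asking for real Lorentzian light cones with any local degrees
of freedom fixes both the scalar constraint and the reality conditions. In
particular, the relation $\bar A=2\Gamma(E)-A$, which contains the inverse
triad, holds on generic real solutions in a suitable gauge whatever form of
the conditions one starts from. This accounts for the appearance of the
inverse triad with both of the forms tried in Ref.~\cite{MUV}.

The power $n^2$ in (\ref{bound}) cannot be lowered. Take
$\Phi=\tr M+\frac12\tr M^2$, which is not of the form (\ref{cubic}). A real
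vacuum $pp$-wave of general relativity has $F=M\hat\Sigma$ with $M^2=0$,
and then $\Sigma=\hat\Sigma+\frac12F$ solves (\ref{eom}) with the same
light cones. Its curvature is an arbitrary function of retarded time and of
one holomorphic transverse coordinate, which supplies $n(n-1)$ real
coefficients at order $n$. The bound thus leaves room for special real
solutions, such as those of Ref.~\cite{HKS}. It is also consistent with the
perturbative results \cite{TGK,AH}. On a maximally symmetric background $M$
is a multiple of the identity, where (\ref{exc}) holds for every $\Phi$,
and $\phi$ vanishes. Neither obstruction is visible in the linearized
equations there. Our result shows that the real linear modes cannot, taken
together, be tangent to smooth families of exact real solutions.

Finally, we point out the limits of the result. It depends on the
Lorentzian signature, for which the two halves of the Weyl tensor are
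complex conjugate, and it does not affect the Riemannian and split versions
of these theories. It counts the degrees of freedom of the conformal
geometry; in self-dual gravity a linear field still propagates on the fixed
conformally flat background \cite{KM}. It does not address proposals in
which the light cones of the constraint algebra stay complex. Matter
couplings, and scalar constraints containing derivatives of $M$, would
require a separate analysis.

\begin{thebibliography}{99}

\bibitem{AA} A. Ashtekar, Phys. Rev. Lett. {\bf 57} (1986) 2244;
Phys. Rev. D {\bf 36} (1987) 1587.

\bibitem{MUV} H. A. Morales-T\'ecotl, L. F. Urrutia and J. D. Vergara,
{\em Reality conditions for Ashtekar variables as Dirac constraints},
gr-qc/9607044.

\bibitem{MMUV} M. Montesinos, H. A. Morales-T\'ecotl, L. F. Urrutia and
J. D. Vergara, {\em Real sector of the nonminimally coupled scalar field to
self-dual gravity}, gr-qc/9903043.

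\bibitem{Alex} S. Alexandrov, {\em Reality conditions for Ashtekar gravity
from Lorentz-covariant formulation}, gr-qc/0510050.

\bibitem{Cap} R. Capovilla, T. Jacobson and J. Dell, Phys. Rev. Lett.
{\bf 63} (1989) 2325; R. Capovilla, Nucl. Phys. B {\bf 373} (1992) 233.

\bibitem{Beng} I. Bengtsson, Phys. Lett. B {\bf 254} (1991) 55;
J. Math. Phys. {\bf 32} (1991) 3158.

\bibitem{Kras} K. Krasnov, {\em On deformations of Ashtekar's constraint
algebra}, arXiv:0711.0090.

\bibitem{HKS} Y. Herfray, K. Krasnov and Y. Shtanov, {\em Anisotropic
singularities in chiral modified gravity}, arXiv:1510.05820, and references
therein.

\bibitem{TGK} A. Torres-Gomez and K. Krasnov, {\em Gravity-Yang-Mills-Higgs
unification by enlarging the gauge group}, arXiv:0911.3793, Appendix.

\bibitem{AH} S. H. Alexander and A. Hell, {\em Embracing complexity: A
prescription to live with complex extensions of gravity}, arXiv:2612.29765.

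\bibitem{KM} K. Krasnov and E. Mitsou, {\em Deformations of GR,
geometrodynamics and reality conditions}, arXiv:2012.05706.

\bibitem{Urb} H. Urbantke, J. Math. Phys. {\bf 25} (1984) 2321.

\bibitem{Ein} A. Einstein, {\em The Meaning of Relativity}, 5th edition
(Princeton University Press, 1955), Appendix II.

\bibitem{ST} W. M. Seiler and R. W. Tucker, {\em Involution and constrained
dynamics I: The Dirac approach}, hep-th/9506017; D. S. Kaparulin,
S. L. Lyakhovich and A. A. Sharapov, {\em Consistent interactions and
involution}, arXiv:1210.6821.

\bibitem{PR} R. Penrose and W. Rindler, {\em Spinors and Space-Time},
Vols. 1 and 2 (Cambridge University Press, 1984 and 1986).

\bibitem{GMM} J. Gutt, G. Manno and G. Moreno, {\em Completely exceptional
2nd order PDEs via conformal geometry and BGG resolution},
arXiv:1604.08361.

\bibitem{Fre} L. Freidel, {\em Modified gravity without new degrees of
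freedom}, arXiv:0812.3200.

\bibitem{Pleb} J. F. Pleba\'nski, J. Math. Phys. {\bf 18} (1977) 2511;
R. Capovilla, J. Dell, T. Jacobson and L. Mason, Class. Quantum Grav.
{\bf 8} (1991) 41.

\bibitem{SDG} K. Krasnov, {\em Self-dual gravity}, arXiv:1610.01457.

\bibitem{Brink} H. W. Brinkmann, Math. Ann. {\bf 94} (1925) 119.

\bibitem{Pen} R. Penrose, Ann. Phys. (N.Y.) {\bf 10} (1960) 171.

\end{thebibliography}

\end{document}
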